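# A short proof of well-posedness and convergence for the planar Cahn–Hilliard equation with non-degenerate mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti, Galimberti, Gatti and Giorgini proved that weak solutions of the two-dimensional Cahn–Hilliard equation with logarithmic potential and non-degenerate mobility are unique, regularize instantly, and converge to an equilibrium. We give a much shorter proof of their full theorem. The main observation is that the squared mobility-weighted $H^{-1}$ distance is a maximum, and therefore satisfies a subgradient inequality. It can then be differentiated along weak solutions without regularization. One elliptic estimate controls all the resulting terms.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded $C^3$ domain, and let $b\in C([-1,1])$ satisfy $b\ge b_0>0$. We study

$$
u'=\operatorname{div}(b(u)\nabla\mu),\qquad \mu=-\Delta u+\Psi'(u),\qquad \partial_nu=\partial_n\mu=0\ \text{ on }\partial\Omega. \tag{1}
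$$

Here $u'=\partial_tu$ and, with $0<\theta<\theta_0$,

$$
\Psi(s)=F(s)-\tfrac{\theta_0}2s^2,\qquad F(s)=\tfrac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big].
$$

The energy is $E(u)=\int_\Omega\frac12|\nabla u|^2+\Psi(u)$.

Write $V=H^1(\Omega)$. The norms of $L^2$, $L^p$ and $V'$ are $\|\cdot\|$, $\|\cdot\|_p$ and $\|\cdot\|_*$. The $L^2$ product is $(\cdot,\cdot)$, and $\bar f$ is the mean of $f$. The subscript "uloc" means a uniform bound over time intervals of length one.

An *admissible datum* is a function $u_0\in V$ with $|u_0|\le1$ and $m=\bar u_0\in(-1,1)$. A *weak solution* is a pair $(u,\mu)$ with $u(0)=u_0$ and $|u|<1$ a.e. such that, for all $T>0$,

$$
u\in L^\infty(0,T;V)\cap H^1(0,T;V'),\qquad \mu\in L^2(0,T;V),\qquad F'(u)\in L^2(0,T;L^2),
$$

and, for a.e. $t$ and all $\zeta\in V$,

$$
\langle u',\zeta\rangle=-(b(u)\nabla\mu,\nabla\zeta),\qquad (\mu,\zeta)=(\nabla u,\nabla\zeta)+(\Psi'(u),\zeta). \tag{2}
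$$

**Theorem.** *All data are admissible, and $p\in[2,\infty)$ is arbitrary.*

**(A)** *A weak solution exists. Every weak solution has constant mean $m$ and satisfies, on $[0,\infty)$,*

$$
u\in BC(V)\cap L^4_{\rm uloc}(H^2)\cap L^2_{\rm uloc}(W^{2,p}),\quad u'\in L^2(V'),\quad \mu\in L^2_{\rm uloc}(V),\quad F'(u)\in L^2_{\rm uloc}(L^p).
$$

*Moreover $\mu=-\Delta u+\Psi'(u)$ and $\partial_nu=0$ a.e., and*

$$
E(u(t))+\int_0^t\!\!\int_\Omega b(u)|\nabla\mu|^2=E(u_0)\qquad\text{for all }t\ge0. \tag{3}
$$

*In (B)–(D), assume $b\in C^{1,1}([-1,1])$.*

**(B)** *The difference $w$ of two weak solutions with the same mean satisfies*

$$
\|w(t)\|_*^2+\int_s^t\|\nabla w\|^2\le Ce^{C(t-s)}\|w(s)\|_*^2,\qquad 0\le s\le t. \tag{4}
$$

*Here $C$ depends only on $\Omega,b,\theta,\theta_0$ and an upper bound for the two initial energies. In particular, weak solutions are unique.*

**(C)** *For every $\tau>0$,*

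$$
u,\mu\in L^\infty(\tau,\infty;H^3),\qquad u'\in L^\infty(\tau,\infty;V).
$$

*There is $\delta>0$, depending only on $\tau$, $m$, $E(u_0)$ and the parameters, such that $|u|\le1-\delta$ on $\overline\Omega\times[\tau,\infty)$. In particular, on $[\tau,\infty)$ the function $u$ is bounded in $W^{2,p}$, $F'(u)$ is bounded, and (1) holds a.e.*

**(D)** *As $t\to\infty$, $u(t)$ converges in $W^{2,p}$ to a function $\psi$ with*

$$
-\Delta\psi+\Psi'(\psi)=\overline{\Psi'(\psi)},\qquad\partial_n\psi=0,\qquad\bar\psi=m.
$$

### Previous work

Barrett and Blowey [BB] constructed weak solutions. They proved uniqueness under additional regularity, using a squared $H^{-1}$ distance $Q$ weighted by the mobility.

The theorem is due to Conti, Galimberti, Gatti and Giorgini [CGGG, Theorem 1.2], who combined $Q$ with the $L^4(H^2)$ bound of [GGW]. Our statement contains theirs, which assumes $b\in C^2$ and gives $\mu\in L^\infty(V)\cap L^2_{\rm uloc}(H^3)$ and convergence in $W^{2-\varepsilon,p}$. Their printed statement includes $u'\in L^\infty(\tau,\infty;V)$, while their proof gives $L^\infty(V')\cap L^2_{\rm uloc}(V)$. We prove the stronger, printed version.

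The method of [CGGG] has since been extended to related models [St, CGGS, CGGGR]. Stange [St] also derives regularity from the differential inequality used for uniqueness. Weak–strong uniqueness on evolving surfaces is treated in [ES], and convergence of weak solutions in three dimensions in [GP]. The simplest complete proof known to me is that of [CGGG], shortened by Stange's observation.

### What is new

We keep the functional $Q$ and replace the two long arguments built around it.

1. **No regularization.** The key step in [CGGG] is formula (13) below for $Q'$. Its proof there regularizes the solution, establishes strong convergence of the regularizations and of the associated solution operators, derives uniform $H^2$ and $W^{2,4}$ bounds, and identifies weak limits of nonlinear terms. Here the formula follows from a subgradient inequality and the elementary Lemma 1. The same lemma gives the energy equality. Continuity of $b''$ is no longer needed.

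2. **One estimate for all error terms.** In [CGGG], nested elliptic estimates are applied to three error terms, one of which splits into six. Lemma 3 bounds them all by the same quantity, using one absorption argument.

As in [St], we obtain regularity from stability, so no strong solutions are constructed. Separation follows by looking at one small ball, without estimates for $F''(u)$ or an iteration. Lemma 2(a),(b) and Section 7 are standard arguments, included in full.

## 2. Tools

Besides the Poincaré inequality and Sobolev embeddings, we use $\|f\|^2\le\|f\|_*\|f\|_V$ and the planar Gagliardo–Nirenberg and Trudinger inequalities

$$
\|f\|_4^2\le C\|f\|\|f\|_V,\qquad \|f\|_\infty^3\le C\|f\|\|f\|_{W^{1,4}}^2,\qquad \|f\|_p\le C\sqrt p\,\|f\|_V, \tag{5}
$$

with $C$ independent of $p\ge2$.

We also use regularity for the Neumann Laplacian [Gr, Chapter 2]. Suppose $z\in V$, $f\in L^p$ with $2\le p<\infty$, and $(\nabla z,\nabla\zeta)=(f,\zeta)$ for all $\zeta\in V$. Then $z\in W^{2,p}$, $\partial_nz=0$, and

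$$
\|\nabla z\|_{W^{1,p}}\le C_p\|f\|_p,\qquad \|\nabla z\|_{H^2}\le C\|f\|_V\ \text{ if }f\in V. \tag{6}
$$

Suppose instead that $(a\nabla z,\nabla\zeta)=(f,\zeta)$, where $a$ is positive and Lipschitz on $\overline\Omega$ and $f\in L^4$. Replacing $\zeta$ by $\zeta/a$ gives the Neumann problem

$$
-\Delta z=(f+\nabla a\cdot\nabla z)/a,\qquad\partial_nz=0. \tag{7}
$$

Applying (6) with $p=2$ and then $p=4$ shows that $z\in W^{2,4}$.

Finally, we use two older results that [CGGG] also quotes. Their classical proofs are given in the appendix for completeness.

**Fact E** ([BB]). *Every admissible datum has a weak solution.*

**Fact L** (Łojasiewicz–Simon inequality; [Si], [AW, Proposition 6.3]). *Put $\mathcal A(v)=-\Delta v+\Psi'(v)-\overline{\Psi'(v)}$. Let $\psi\in H^2$ satisfy $\partial_n\psi=0$, $\max|\psi|<1$ and $\mathcal A(\psi)=0$. There are $\alpha\in(0,\frac12]$ and $\sigma,C>0$ such that*

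$$
|E(v)-E(\psi)|^{1-\alpha}\le C\|\mathcal A(v)\|
$$

*whenever $\|v-\psi\|_{H^2}<\sigma$, $\partial_nv=0$ and $\bar v=\bar\psi$.*

## 3. Two lemmas

Functions in $L^\infty(I;V)\cap H^1(I;V')$ are identified with their $V'$-continuous representatives. These are bounded in $V$ at every time, continuous in $L^2$, and weakly continuous in $V$.

The first lemma is a variant of the chain rule for convex functionals (compare [Br, Lemme 3.3]), with a quadratic error allowed.

**Lemma 1.** *Let $I$ be a compact interval. Let $v\in L^\infty(I;V)\cap H^1(I;V')$ and $g\in L^2(I;V)$, possibly vector-valued, and let $0\le k\in L^2(I)$. Let $\Phi:I\to\mathbb R$ be bounded and lower semicontinuous. Suppose that, for a.e. $t$ and every $s$,*

$$
\Phi(s)-\Phi(t)\ge\big(g(t),v(s)-v(t)\big)-k(t)\|v(s)-v(t)\|^2. \tag{8}
$$

*Then $\Phi$ is absolutely continuous and $\Phi'=\langle v',g\rangle$ a.e.*

*Proof.* Put $D_hv=v(\cdot+h)-v$ and work on compact subsets of the interior of $I$. As $h\to0$, we have $D_hv/h\to v'$ in $L^2(V')$. Also $\|D_hv\|_V$ is bounded and tends to $0$ in measure, so $k\|D_hv\|_V\to0$ in $L^2$. Hence

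$$
k\|D_hv\|^2/|h|\le\|D_hv/h\|_*\cdot k\|D_hv\|_V\to0\quad\text{in }L^1.
$$

Take $s=t+h$ in (8), divide by $|h|$, and integrate against a nonnegative test function. The limit $h\downarrow0$ gives $\Phi'\ge\langle v',g\rangle$ in distributions, and $h\uparrow0$ gives the reverse inequality. Thus $\Phi$ agrees a.e. with an absolutely continuous $\tilde\Phi$ having this derivative.

Fix any $s\in I$. Lower semicontinuity gives $\Phi(s)\le\tilde\Phi(s)$. Since $\|v(s)-v(t)\|_*\le C|s-t|^{1/2}$ and $v$ is bounded in $V$, (8) gives

$$
\Phi(s)\ge\tilde\Phi(t)-C|s-t|^{1/2}\big(\|g(t)\|_V+k(t)\big)\quad\text{for a.e. }t.
$$

The last term tends to zero along some sequence of such times $t\to s$, because $|s-t|^{-1/2}$ is not square integrable near $s$. So $\Phi(s)\ge\tilde\Phi(s)$. ∎

The second lemma concerns a fixed time.

**Lemma 2.** *Let $u,\mu\in V$ satisfy the second identity in (2), with $|u|<1$ a.e., $F'(u)\in L^2$, $\bar u=m$ and $\|u\|_V\le K$. Then $u\in H^2$, $\partial_nu=0$, $\mu=-\Delta u+\Psi'(u)$, and:*

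(a) $\|u\|_{H^2}^2+\|\nabla u\|_4^4\le C_K(1+\|\nabla\mu\|)$;

(b) $\|\mu\|_V+\|F'(u)\|_p+\|u\|_{W^{2,p}}\le C_{K,m,p}(1+\|\nabla\mu\|)$;

(c) *if also $\|\nabla\mu\|\le K$, then $\max|u|\le1-\delta$ with $\delta=\delta(K,m)>0$.*

*Proof.* Put $f=\mu+\theta_0u$. By (6), $u\in H^2$, $\partial_nu=0$ and $-\Delta u+F'(u)=f$.

For every nondecreasing Lipschitz function $\gamma$ we have $(-\Delta u,\gamma(u))\ge0$. Let $G$ be $F'$ truncated at the levels $\pm j$. Taking $\gamma=G$ and letting $j\to\infty$ gives $(-\Delta u,F'(u))\ge0$. Taking $\gamma=|G|^{p-2}G$ gives

$$
\|G(u)\|_p^p\le(F'(u),\gamma(u))\le\|f\|_p\|G(u)\|_p^{p-1}.
$$

Therefore

$$
\|\Delta u\|^2\le(\nabla f,\nabla u),\qquad \|F'(u)\|_p\le\|f\|_p\le C\sqrt p\,\|f\|_V. \tag{9}
$$

The first inequality, with (5) and (6), proves (a).

For (b), let $c=(1-|m|)/2$. Considering $|s|\ge1-c$ and $|s|<1-c$ separately gives $c|F'(s)|\le F'(s)(s-m)+C$. Testing the equation with $1$ and with $u-m$, we get

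$$
c\Big|\int_\Omega f\Big|\le c\|F'(u)\|_1\le(f-\bar f,u-m)+C\le C(1+\|\nabla\mu\|).
$$

So $\|f\|_V\le C(1+\|\nabla\mu\|)$, and (b) follows from (9) and (6).

For (c), we play continuity against integrability, a device familiar from thin-film equations [BF]. The use of Trudinger's inequality for separation goes back to [MZ]. By (b) with $p=4$, the Lipschitz constant of $u$ is bounded. Suppose $1-|u(x_0)|\le e^{-p}$ for some $x_0\in\overline\Omega$ and $p\ge2$. The set $\Omega\cap B(x_0,e^{-p})$ has measure at least $e^{-2p}/C$, and on it

$$
|F'(u)|\ge\tfrac\theta2\ln\frac1{1-|u|}\ge\tfrac\theta2(p-C).
$$

Now (9) yields $p-C\le C\sqrt p$, with $C$ independent of $p$. This bounds $p$ and proves (c). ∎

## 4. Proof of (A)

Existence is Fact E. Let $(u,\mu)$ be any weak solution. Taking $\zeta=1$ in (2) shows that the mean is conserved. Convexity of $F$ and (2) give, for a.e. $t$ and every $s$,

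$$
E(u(s))-E(u(t))\ge\big(\mu(t),u(s)-u(t)\big)-\tfrac{\theta_0}2\|u(s)-u(t)\|^2.
$$

The function $t\mapsto\int_\Omega\Psi(u(t))$ is continuous, and $t\mapsto\|\nabla u(t)\|^2$ is lower semicontinuous. Lemma 1 therefore gives $\frac{d}{dt}E(u)=\langle u',\mu\rangle$, and (3) follows.

In particular $\|\nabla u(t)\|$ is continuous, so weak continuity in $V$ improves to strong continuity. From (2) and (3),

$$
\|u'\|_*\le C\|\nabla\mu\|,\qquad \sup_{t\ge0}\|u(t)\|_V+\int_0^\infty\|\nabla\mu\|^2\le C, \tag{10}
$$

where $C$ depends only on the parameters and an upper bound for $E(u_0)$. Lemma 2(a),(b) gives the remaining assertions. ∎

## 5. Proof of (B)

Given a measurable $u$ with $|u|\le1$ and $w\in V$ with $\bar w=0$, let $z\in V$ be the mean-zero solution of

$$
(b(u)\nabla z,\nabla\zeta)=(w,\zeta)\qquad\text{for all }\zeta\in V. \tag{11}
$$

Completing the square shows that

$$
Q:=\int_\Omega b(u)|\nabla z|^2=\max_{\zeta\in V}\Big\{2(w,\zeta)-\int_\Omega b(u)|\nabla\zeta|^2\Big\},
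$$

with the maximum attained at $z$. Put $X=\|\nabla z\|$ and $Y=\|\nabla w\|$. By (11) and the Poincaré inequality,

$$
Q\asymp X^2\asymp\|w\|_*^2,\qquad \|w\|^2\le CXY, \tag{12}
$$

with constants depending only on $\Omega$ and $b$.

**Lemma 3.** *Let $u$ be Lipschitz. Put $\ell=1+\|\nabla u\|_4$ and $R=XY+\ell^4X^2$. Then*

$$
\|\nabla z\|_\infty^2+\|w\nabla z\|+\big\|b'(u)|\nabla z|^2\big\|_V\le C(\Omega,b)\,R.
$$

*Proof.* By (7), $z\in W^{2,4}$, so $P=\|\nabla z\|_\infty$ is finite. Put $M=\|w\|_4+\ell P$. Then (6) and (7) give $\|\nabla z\|_{W^{1,4}}\le CM$.

By (5) and (12), $X\|w\|_4^2\le C(XY)^{3/2}$. Also $X\ell^2\le R^{1/2}$. Applying (5) to $\nabla z$, we obtain

$$
P^3\le CXM^2\le C\big(R^{3/2}+R^{1/2}P^2\big).
$$

Young's inequality gives $P^2\le CR$, and then $XM^2\le CR^{3/2}$.

The functions $w\nabla z$, $b'(u)|\nabla z|^2$ and $\nabla\big(b'(u)|\nabla z|^2\big)$ are all bounded pointwise by

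$$
C|\nabla z|\,\big(|w|+(1+|\nabla u|)|\nabla z|+|\nabla^2z|\big).
$$

The square of the $L^2$ norm of this expression is at most $C\|\nabla z\|_4^2M^2\le CPXM^2\le CR^2$. ∎

Now let $(u_1,\mu_1)$ and $(u_2,\mu_2)$ be weak solutions with the same mean. At each time, use the notation above with $u=u_1$ and $w=u_1-u_2$. Subtracting (11) at two times gives

$$
b_0\|\nabla(z(s)-z(t))\|\le C\|w(s)-w(t)\|_*+\big\|\big(b(u(s))-b(u(t))\big)\nabla z(t)\big\|.
$$

By dominated convergence, $z$ is continuous in $V$. Hence $Q=(w,z)$ is continuous, and the quantities below are measurable in time.

Put $\kappa=1+\|\nabla\mu_1\|+\|\nabla\mu_2\|$. By Lemma 2, for a.e. $t$ the function $u(t)$ is Lipschitz and

$$
R\le C(XY+\kappa X^2).
$$

This constant comes from Lemma 2(a), so it does not depend on $m$. Since $X$ and $Y$ are bounded, $R\in L^2(0,T)$ for every $T$.

**Differentiating $Q$.** Use $z(t)$ as a competitor in the maximum defining $Q(s)$:

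$$
Q(s)-Q(t)\ge2\big(z(t),w(s)-w(t)\big)-\int_\Omega\big[b(u(s))-b(u(t))\big]|\nabla z(t)|^2.
$$

Since $b(y)-b(x)\le b'(x)(y-x)+C(y-x)^2$, this implies (8) with

$$
\Phi=Q,\qquad v=(w,u),\qquad g=\big(2z,\,-b'(u)|\nabla z|^2\big),\qquad k=C\|\nabla z\|_\infty^2.
$$

By Lemma 3, $g\in L^2(0,T;V)$ and $k\in L^2(0,T)$. Lemma 1 shows that $Q$ is absolutely continuous and

$$
Q'=2\langle w',z\rangle-\big\langle u',b'(u)|\nabla z|^2\big\rangle. \tag{13}
$$

**Estimating $Q'$.** By (2),

$$
\langle w',\zeta\rangle=-\big(b(u_1)\nabla(\mu_1-\mu_2),\nabla\zeta\big)-\big((b(u_1)-b(u_2))\nabla\mu_2,\nabla\zeta\big). \tag{14}
$$

Take $\zeta=z$. By (11), the first term on the right equals $-(\mu_1-\mu_2,w)$. Since $F'$ is increasing, this is at most $-Y^2+\theta_0\|w\|^2$. The second term is at most $C\|\nabla\mu_2\|\|w\nabla z\|$.

Insert these bounds in (13), and use (10), (12) and Lemma 3:

$$
Q'+2Y^2\le C\kappa R\le C\kappa XY+C\kappa^2X^2\le Y^2+C\kappa^2Q.
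$$

By (10), $\int_s^t\kappa^2\le C(1+t-s)$. Gronwall's lemma and (12) give (4). ∎

## 6. Proof of (C)

We may assume $\tau<1$. Constants may now depend on $\tau$ and $m$. For $h>0$ take $u_1=u(\cdot+h)$, $u_2=u$ and $w=u_1-u_2$. Both solutions have initial energy at most $E(u_0)$.

**Step 1: smoothing and separation.** By (10),

$$
\int_0^\infty\|w\|_*^2\le h^2\int_0^\infty\|u'\|_*^2\le Ch^2.
$$

For $t\ge\tau$, apply (4) with final times $t$ and $t+1$, and average over $s\in[t-\tau,t]$. This gives

$$
\|w(t)\|_*^2+\int_t^{t+1}\|\nabla w\|^2\le Ch^2. \tag{15}
$$

Dividing by $h^2$ and letting $h\to0$, we get $u'\in L^\infty(V')\cap L^2_{\rm uloc}(V)$ on $[\tau,\infty)$. Since

$$
b_0\|\nabla\mu\|^2\le-\langle u',\mu-\bar\mu\rangle\le C\|u'\|_*\|\nabla\mu\|,
$$

$\|\nabla\mu\|$ is essentially bounded there. Lemma 2 now bounds $\mu$ in $V$ and gives $|u|\le1-\delta$. Hence $-\Delta u=\mu-\Psi'(u)$ is bounded in $V$, and $u$ is bounded in $H^3$ by (6). By continuity in $L^2$, both bounds on $u$ hold for every $t\ge\tau$.

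**Step 2: the chemical potential.** Apply (7) with $z=\mu$, $a=b(u)$ and $f=-u'$. It shows that (1) holds a.e. for $t>\tau$.

The coefficients $1/a$ and $\nabla a/a$ are bounded in $W^{1,4}$, so they are uniformly bounded multipliers on $L^2$ and on $V$. Using the two estimates in (6) in turn,

$$
\|\mu\|_{H^2}\le C(1+\|u'\|),\qquad \|\mu\|_{H^3}\le C(1+\|u'\|_V). \tag{16}
$$

In particular, $\mu\in L^2_{\rm uloc}([\tau,\infty);H^3)$.

**Step 3: the bound for $u'$ in $V$.** Work on $[\tau,\infty)$ and put $r=\Psi'(u_1)-\Psi'(u_2)$. Separation and boundedness of $\nabla u$ give $\|r\|_V\le C\|\nabla w\|$. Thus

$$
g:=-\Delta w=\mu_1-\mu_2-r
$$

is locally in $L^2(V)$. Lemma 1 applies with $\Phi=\frac12\|\nabla w\|^2$, $v=w$ and $k=0$. By (14),

$$
\Phi'\le-b_0\|\nabla g\|^2+C\big(\|\nabla r\|+\|w\|_4\|\nabla\mu\|_4\big)\|\nabla g\|\le C\big(1+\|\nabla\mu\|_4^2\big)\Phi.
$$

The coefficient is in $L^1_{\rm uloc}$ by Step 2. Hence $\Phi(t)\le C\Phi(s)$ for $\tau\le s\le t\le s+1$. Averaging over $s\in[t-\tau,t]$ and using (15), we get $\|\nabla w(t)\|\le Ch$ for $t\ge2\tau$.

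Therefore $u'\in L^\infty(2\tau,\infty;V)$, and $\mu\in L^\infty(2\tau,\infty;H^3)$ by (16). Since $\tau$ is arbitrary, (C) follows. ∎

## 7. Proof of (D)

The orbit $\{u(t):t\ge1\}$ is bounded in $H^3$. Its closure is therefore compact in every $W^{2,p}$, and on this closure the $W^{2,p}$ and $V'$ topologies coincide.

For a.e. $t$ we have $\|\mathcal A(u)\|=\|\mu-\bar\mu\|\le C\|\nabla\mu\|$. By (10), we can choose $t_n\to\infty$ such that $\mathcal A(u(t_n))\to0$ in $L^2$ and $u(t_n)\to\psi$ in every $W^{2,p}$. Then $|\psi|\le1-\delta$, $\bar\psi=m$, $\partial_n\psi=0$ and $\mathcal A(\psi)=0$.

By (3), $e(t)=E(u(t))-E(\psi)$ decreases to $0$. If $e$ vanishes at a finite time, then $\nabla\mu=0$ and $u=\psi$ from then on. So assume $e>0$.

Choose $\rho>0$ such that, for $t\ge1$, $\|u(t)-\psi\|_*<\rho$ implies $\|u(t)-\psi\|_{H^2}<\sigma$. At almost all such times, Fact L, (3) and (10) give

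$$
-(e^\alpha)'\ge\alpha b_0\,e^{\alpha-1}\|\nabla\mu\|^2\ge c\|u'\|_*
$$

with $c>0$. Put $\rho_n=\|u(t_n)-\psi\|_*+e(t_n)^\alpha/c$, so that $\rho_n\to0$, and take $n$ with $\rho_n<\rho$.

As long as $\|u-\psi\|_*<\rho$ after time $t_n$, integration gives $\|u(t)-\psi\|_*\le\rho_n$. By continuity, this bound holds for all $t\ge t_n$. Hence $u(t)\to\psi$ in $V'$, and so in every $W^{2,p}$. ∎

## Appendix. The two quoted facts

Nothing in this appendix is new, and [CGGG] uses both facts without proof.

**Proof of Fact E.** Extend $b$ continuously by constants to $\mathbb R$. Define $F_\varepsilon$ by $F_\varepsilon(0)=F_\varepsilon'(0)=0$ and $F_\varepsilon''=\min(F'',1/\varepsilon)$, where $F''=\infty$ outside $(-1,1)$. Then $F_\varepsilon\le F$ on $[-1,1]$, and $F_\varepsilon$ increases as $\varepsilon\downarrow0$. Hence $\Psi_\varepsilon=F_\varepsilon-\theta_0s^2/2$ is bounded below uniformly for small $\varepsilon$.

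Replace $\Psi$ by $\Psi_\varepsilon$ in (2), and project onto the first $n$ Neumann eigenfunctions. This gives an ODE with continuous right-hand side. Its solutions conserve the mean and satisfy the energy identity, so they are global. For fixed $\varepsilon$ and $T$, they are bounded in $L^\infty(V)\cap H^1(V')$, with chemical potentials bounded in $L^2(V)$. Here we use that the projections are contractions in $V$ and that $\Psi_\varepsilon'$ is Lipschitz.

By the Aubin–Lions lemma, a subsequence converges a.e. and in $C([0,T];L^2)$ for every $T$. Together with weak convergence of the chemical potentials, this lets us pass to the limit in (2). The limit satisfies

$$
\tfrac12\|\nabla u_\varepsilon(t)\|^2+\int_\Omega\Psi_\varepsilon(u_\varepsilon(t))+b_0\int_0^t\|\nabla\mu_\varepsilon\|^2\le E(u_0).
$$

The proof of Lemma 2(b) applies to $F_\varepsilon$ uniformly in $\varepsilon$. It bounds $\mu_\varepsilon$ in $L^2(0,T;V)$ and $F_\varepsilon'(u_\varepsilon)$ in $L^2(0,T;L^2)$. The same compactness argument therefore applies as $\varepsilon\to0$. Where the limit has $|u|\ge1$, we have $|F_\varepsilon'(u_\varepsilon)|\to\infty$, so Fatou's lemma forces $|u|<1$ a.e. Thus $F_\varepsilon'(u_\varepsilon)\to F'(u)$ a.e. and weakly in $L^2$, and the limit is a weak solution. ∎

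**Proof of Fact L** (Simon's argument). Let $L^2_0$ be the mean-zero subspace of $L^2$, and let $H=\{\xi\in H^2\cap L^2_0:\partial_n\xi=0\}$. Near $0\in H$, the function $\mathcal E(\xi)=E(\psi+\xi)-E(\psi)$ and its gradient $A(\xi)=\mathcal A(\psi+\xi)\in L^2_0$ are analytic, because $H\subset L^\infty$ and $\max|\psi|<1$.

The operator $A'(0)$ is self-adjoint in $L^2_0$, with domain $H$ and compact resolvent. Let $\Pi$ be the orthogonal projection onto its finite-dimensional kernel $N$. Then $A'(0)+\Pi:H\to L^2_0$ is invertible, so $A+\Pi$ has an analytic local inverse $\Lambda$.

Put $\Gamma=\mathcal E\circ\Lambda|_N$ and $\xi^*=\Lambda(\Pi\xi)$. Since $\xi=\Lambda(A(\xi)+\Pi\xi)$, we have $\|\xi-\xi^*\|_{H^2}\le C\|A(\xi)\|$. Hence $\|A\|\le C\|A(\xi)\|$ on the segment from $\xi$ to $\xi^*$, and

$$
|\mathcal E(\xi)-\Gamma(\Pi\xi)|\le C\|A(\xi)\|^2,\qquad |\nabla\Gamma(\Pi\xi)|\le C\|A(\xi)\|.
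$$

Łojasiewicz's inequality for analytic functions in finite dimensions gives $|\Gamma|^{1-\alpha}\le C|\nabla\Gamma|$ near $0$, for some $\alpha\in(0,\frac12]$. Combining the three inequalities proves the claim. ∎
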